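\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Co}{\mathfrak C}
\newcommand{\bx}{{\bf x}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\title[Uniform estimates for the Coulomb cost]{Optimal transport with Coulomb cost. Duality with estimates uniform in the number of marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $N$-marginal transport problem with Coulomb cost in $\R^3$, for a marginal which gives mass at most $\theta/N$, $\theta<1$, to every ball of radius $r$. We prove that the dual problem has a maximizer which differs by at most $\Lambda/r$ from the smeared and normalized Hartree potential, and that in every optimal plan the particles stay at distance at least $r/\Lambda$. The constant $\Lambda$ depends only on $\theta$, whereas earlier estimates deteriorate with $N$. For bounded densities both bounds have the optimal order. The proof applies the maximum principle to the variance of the electric potential generated by an optimal plan.
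\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, let $\rho$ be a probability measure on $\R^3$, and let $\Pi(\rho)$ be the set of probability measures on $\R^{3N}$ whose $N$ marginals are equal to $\rho$. We study the problem
\begin{equation}\label{primal}
\Co(\rho)=\min_{P\in\Pi(\rho)}\int c\,dP,\qquad c(x_1,\dots,x_N)=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},
\end{equation}
and its dual formulation
\begin{equation}\label{dual}
\Co(\rho)=\max\Big\{N\int u\,d\rho\ :\ u\in L^1_\rho,\ \ \sum_{i=1}^Nu(x_i)\le c(x_1,\dots,x_N)\ \text{ on }\R^{3N}\Big\}.
\end{equation}
A maximizer is called a \emph{Kantorovich potential}. It is \emph{conjugate} if
\begin{equation}\label{conj}
u(y)=\inf_{x_2,\dots,x_N}\Big\{c(y,x_2,\dots,x_N)-\sum_{j\ge2}u(x_j)\Big\}\qquad\text{for every }y\in\R^3 .
\end{equation}

De Pascale \cite{DP} proved duality and the existence of a bounded maximizer when $\rho$ has no atoms. Buttazzo, Champion and De Pascale \cite{BCD} made the result quantitative. If $\sup_y\rho(B(y,\beta))<1/(N(N-1)^2)$, they separate the particles by $2\beta/(N^2(N-1))$ and find Lipschitz, semiconcave potentials with $\|u\|_\infty\le N^6/\beta$. An extension to metric spaces is in \cite{GKR}. Colombo, Di Marino and Stra \cite{CDS} reached all marginals whose atoms have mass less than $1/N$, and this threshold is sharp \cite{Bin,CDS}. The best separation estimate we know of is also theirs: it is $\beta/(2N)$, provided that $\sup_y\rho(B(y,\beta))<1/(2(N-1))$ (we quote it from \cite{DGN}). Lelotte \cite{Le1,Le2} showed that a potential can be generated by a positive ``dual charge'', and found its behaviour at infinity.

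The hypothesis on $\rho$ is therefore settled, but the estimates lose powers of $N$. For a fixed bounded density they give a separation of order $N^{-4/3}$, while the typical distance between neighbours is $N^{-1/3}$. The purpose of this paper is to remove the dependence on $N$. Our only \textbf{assumption} is that, for some $r>0$ and $\theta\in[\frac12,1)$,
\begin{equation}\label{H}
N\rho(B(y,r))\le\theta\qquad\text{for every }y\in\R^3 .
\end{equation}
As $r\to0$, $\sup_y\rho(B(y,r))$ tends to the mass of the largest atom. Hence \eqref{H} holds for some $r$ and $\theta$ exactly in the class considered in \cite{CDS}.

Fix once and for all a radial function $0\le\chi\in C_c^\infty(B(0,\frac12))$ with $\int\chi=1$, and define the smeared Coulomb kernel and the smeared Hartree potential by
\[
k=\chi*\frac1{|\cdot|},\qquad k_r=\frac1r\,k\Big(\frac{\cdot}{r}\Big),\qquad V_r=N\,k_r*\rho .
\]
We will prove that \eqref{dual} has a bounded conjugate maximizer, and that every such maximizer $u$ and every minimizer $P$ of \eqref{primal} satisfy
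\begin{equation}\label{summary}
\Big\|u-V_r+\frac12\int V_r\,d\rho\Big\|_\infty\le\frac\Lambda r,\qquad\quad \min_{i\ne j}|x_i-x_j|\ge\frac r\Lambda\ \text{ on }\spt P,
\end{equation}
where $\Lambda=C(1-\theta)^{-18}$ and $C$ is an absolute constant. The function $V_r$ can be as large as $N^{2/3}/r$, so the first inequality identifies the potential up to an error of lower order. The full statement is Theorem \ref{main}. It also contains Lipschitz and semiconcavity estimates for $u-V_r$ and a bound on the electric potential of each optimal configuration, all independent of $N$.

For a Coulomb gas in a \emph{given} external field with bounded Laplacian, separation at the natural scale follows from the maximum principle by an unpublished argument of Lieb; see \cite[Theorem 4.5]{Rou} and \cite[Section 5.3]{Ser}. Related discrepancy and density bounds are in \cite{PRN,Tho}. That argument does not apply directly here, because the external field is the unknown $u$, and a bound on $\Delta u$ uniform in $N$ is not available. We apply the maximum principle instead to the variance, with respect to $P$, of the potential of a configuration. Roughly speaking, this variance is subharmonic wherever it is large. We then use it as a corrector to estimate each single configuration. Three other ingredients are borrowed: the truncation of the cost from \cite{BCD}, the comparison with a configuration that avoids a given ball from \cite{DP,BCD,CDS}, and the smearing of charges from the proof of the Lieb--Oxford inequality \cite{LO}.

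We write $\bx=(x_1,\dots,x_N)$ and $\nu_\bx=\sum_j\delta_{x_j}$. Balls are open. The letter $C$ denotes positive absolute constants which may change from line to line. In particular they never depend on $N$, $\rho$ or $\theta$.

\subsection{Motivations}
In Density-Functional Theory, $\Co(\rho)$ is the interaction energy of strictly correlated electrons with density $N\rho$; see \cite{BDG,CFK} and the survey \cite{FGG}. Put $v_\rho=\rho*|\cdot|^{-1}$. Up to a constant, $u-Nv_\rho$ is the exchange-correlation potential of this model. The Lieb--Oxford inequality \cite{LO} states that
\[
-CN^{4/3}\int\rho^{4/3}\le\Co(\rho)-\frac{N^2}2\int v_\rho\,d\rho\le0,
\]
and the precise asymptotics of the middle term is found in \cite{LLS,CP}. Since $\Co(\rho)=N\int u\,d\rho$, these results describe the $\rho$-average of
\[
u-Nv_\rho+\frac N2\int v_\rho\,d\rho .
\]
Corollary \ref{bounded} bounds this function at every point by $C(N\|\rho\|_\infty)^{1/3}$. In particular, for the classical uniform electron gas of \cite{LLS} at unit density, the exchange-correlation potential and the inverse of the minimal distance are bounded independently of the size and shape of the container.

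\section{Preliminary results and tools}

\subsection{Truncated costs}
For $\delta>0$ let $g_\delta(y)=\min\{1/|y|,1/\delta\}$, and let $g_0(y)=1/|y|$. Put $c_\delta(\bx)=\sum_{i<j}g_\delta(x_i-x_j)$, so that $c_0=c$. By Newton's theorem $0<k\le\min\{k(0),1/|\cdot|\}$, and $k(y)=1/|y|$ for $|y|\ge\frac12$. Hence, if $0\le\delta\le1/k(0)$,
\begin{equation}\label{kg}
0\le g_\delta(y)-k(y)\le\frac{1}{|y|}\,{\bf 1}_{\{|y|<1/2\}} .
\end{equation}

We use Kellerer's theorem \cite[Proposition 2.6 and Theorem 2.21]{Kel} in the following form. For a bounded continuous cost, the minimal cost over $\Pi(\rho)$ equals the maximum of $\sum_i\int u_i\,d\rho$ over the $\rho$-integrable functions such that $\sum_iu_i(x_i)$ is everywhere below the cost, and both extrema are attained. The next lemma is a standard consequence (compare \cite{BCD}).

\begin{lmm}\label{trunc}
Let $\delta>0$. There are $P\in\Pi(\rho)$ and a bounded Borel function $u$ such that \eqref{conj} holds with $c_\delta$ in place of $c$, and $\sum_iu(x_i)=c_\delta(\bx)$ for $P$-a.e.\ $\bx$.
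\end{lmm}

\begin{proof}
Take an optimal $P$ and an optimal $(u_1,\dots,u_N)$ for $c_\delta$. Replace in turn each $u_i$ by the infimum of $c_\delta-\sum_{j\ne i}u_j(x_j)$ over the other variables. The new functions are bounded, Lipschitz and still optimal, and their mean $w_0$ is a maximizer in \eqref{dual} for the cost $c_\delta$.

Denote by $w^*$ the right-hand side of \eqref{conj} computed with $c_\delta$ and $w$. If $w$ is admissible then $w^*\ge w$, and $((N-1)w+w^*)/N$ is admissible. Thus $w_{n+1}=((N-1)w_n+w_n^*)/N$ is a nondecreasing sequence of maximizers, bounded above by $\sup c_\delta/N$. Its limit $u$ is a maximizer, and $w_n^*\searrow u^*$, so $u=u^*$. The last assertion follows from $\int c_\delta\,dP=N\int u\,d\rho$.
\end{proof}

\subsection{A maximum principle}
Say that a continuous function $\Psi$ on $\R^3$ is \emph{neutral} if it has a finite limit $\Psi(\infty)$ at infinity and its mean values $M_R\Psi$ over the spheres $\partial B(0,R)$ satisfy
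\[
\liminf_{R\to\infty}R\,\big(M_R\Psi-\Psi(\infty)\big)\ge0 .
\]
If $\sigma$ is a finite signed measure with $\sigma(\R^3)=0$, then
\begin{equation}\label{newton}
R\,M_R\big(\sigma*|\cdot|^{-1}\big)=\int\min\{1,R/|y|\}\,d\sigma(y)\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

\begin{lmm}\label{maxp}
Let $\Psi\in C^2(\R^3)$ be neutral and let $M\in\R$. If $\Delta\Psi\ge0$ on $\{\Psi>M\}$, then either $\Psi\le M$ or $\Psi$ is constant. If $\Delta\Psi>0$ on $\{\Psi>M\}$, then $\Psi\le M$.
\end{lmm}

\begin{proof}
Suppose that $\sup\Psi>M$. If the supremum is attained, $\Psi$ is constant by the strong maximum principle. Otherwise $\Psi<\Psi(\infty)$ everywhere and $\Psi(\infty)>M$, so $\Psi$ is subharmonic outside a large ball. For small $\varepsilon>0$ the inequality $\Psi(y)\le\Psi(\infty)-\varepsilon/|y|$ holds on the boundary of this ball, and hence outside it. This contradicts neutrality. The second assertion follows from the first.
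\end{proof}

We will also use the mean value inequality: if $f$ is smooth and bounded, $\Delta f\le A$, and $b$ is a radial probability density, then
\begin{equation}\label{mean}
b*f\le f+\frac A6\int|y|^2b(y)\,dy .
\end{equation}

\subsection{Slowly varying weights}\label{weights}
For $0<s\le\frac14$ consider the probability density $\eta_s(y)=s^3e^{-s|y|}/(8\pi)$. Given $z\in\R^3$ we put $\eta=\eta_s(\cdot-z)$ and, for a function $f$ and a measure $\sigma$,
\[
\av f=\int f\eta\,dy=\eta_s*f(z),\qquad\av\sigma=\int\eta\,d\sigma .
\]
We have
\begin{equation}\label{slow}
e^{-s}\le\frac{\eta(y)}{\eta(y')}\le e^s\qquad\text{if }|y-y'|\le1 .
\end{equation}
Consequently, if $\sigma\ge0$ and $b$ is a probability density supported in the closed unit ball,
\begin{equation}\label{comm}
e^{-s}\av\sigma\le\av{b*\sigma}\le e^s\av\sigma .
\end{equation}
Every log-concave probability density satisfies a Poincar\'e inequality \cite{Bob}. Applying this to $e^{-|y|}/(8\pi)$ and rescaling, we get for bounded Lipschitz $f$
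\begin{equation}\label{poinc}
\big\langle(f-\av f)^2\big\rangle\le Cs^{-2}\av{|\nabla f|^2}.
\end{equation}

\section{Duality}

Until Subsection \ref{concl} we assume \eqref{H} with $r=1$, and we write
\[
\mu=N\rho,\qquad V=k*\mu,\qquad\tau=1-\theta .
\]
We fix $\delta\in[0,1/k(0)]$, a bounded Borel function $u$ and a plan $P\in\Pi(\rho)$ such that
\begin{equation}\label{setting}
\sum_iu(x_i)\le c_\delta(\bx)\quad\text{for every }\bx,\text{ with equality $P$-a.e.}
\end{equation}
All the estimates will be uniform in $\delta$. We denote by $\E$ the integral with respect to $dP(\bx)$, so that $\E\nu_\bx=\mu$. The set of almost optimal configurations
\[
\Gamma=\Big\{\bx\ :\ c_\delta(\bx)\le\sum_iu(x_i)+1\Big\}
\]
has full $P$-measure. For $\bx\in\Gamma$ define
\[
\lambda(\bx)=\max_i\Big\{\sum_{j\ne i}g_\delta(x_i-x_j)-u(x_i)\Big\},\qquad\bar\lambda=\E\lambda ,
\]
and
\[
\varphi_\bx=k*\nu_\bx-V-\lambda(\bx)+\bar\lambda,\qquad v=u-V+\bar\lambda .
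\]
The function $\lambda$ is bounded on $\Gamma$. Hence the functions $\varphi_\bx$ and each of their derivatives are bounded uniformly in $\bx\in\Gamma$, by constants which for now may depend on $N$ and $u$. Moreover
\begin{equation}\label{basic}
\E\varphi_\bx(y)=0\quad\text{for all }y,\qquad\Delta\varphi_\bx=4\pi\chi*(\mu-\nu_\bx)\le C,
\end{equation}
where the inequality comes from \eqref{H}. Our aim is to estimate the finite quantity
\[
K=1+\sup_{\bx\in\Gamma}\|\varphi_\bx\|_\infty .
\]

Optimality is used only through the following two inequalities.

\begin{lmm}\label{opt}
For $\bx\in\Gamma$, $1\le i\le N$ and $y\in\R^3$,
\begin{gather}
\varphi_\bx(x_i)+\sum_{j\ne i}(g_\delta-k)(x_i-x_j)\le v(x_i)+k(0),\label{A}\\
v(y)\le\varphi_\bx(y)+1+\sum_{j:\,|y-x_j|<1/2}\frac1{|y-x_j|}.\label{B}
\end{gather}
\end{lmm}

\begin{proof}
Inequality \eqref{A} is a rewriting of $\sum_{j\ne i}g_\delta(x_i-x_j)-u(x_i)\le\lambda(\bx)$. For \eqref{B}, choose $i$ attaining the maximum in $\lambda(\bx)$, and apply \eqref{setting} to the configuration in which $x_i$ is replaced by $y$. Since $\bx\in\Gamma$, we obtain
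\[
u(y)\le\sum_{j\ne i}g_\delta(y-x_j)-\lambda(\bx)+1,
\]
and we conclude by \eqref{kg}.
\end{proof}

\begin{lmm}\label{local}
Let $\bx\in\Gamma$, $y\in\R^3$, let $f=\varphi_\bx+\text{const}$, and put $M=1+\int_{B(y,4)}|f|$. Then $\nu_\bx(B(y,2))\le CM$, and $|f|+|\nabla f|+|D^2f|\le CM$ in $B(y,1)$. In particular
\begin{equation}\label{lip}
\nu_\bx(B(y,2))+\|\nabla\varphi_\bx\|_\infty+\|D^2\varphi_\bx\|_\infty\le CK .
\end{equation}
\end{lmm}

\begin{proof}
Take $0\le\zeta\in C_c^\infty(B(y,4))$ equal to $1$ on $B(y,3)$. By \eqref{basic},
\[
\nu_\bx(B(y,\tfrac52))\le\int\zeta\,(\chi*\nu_\bx)=\int\zeta\,(\chi*\mu)-\frac1{4\pi}\int f\Delta\zeta\le CM .
\]
Thus $\Delta f$ and $\nabla\Delta f$ are bounded by $CM$ in $B(y,2)$. The interior estimates for the Poisson equation give the claim.
\end{proof}

\begin{lmm}\label{neutral}
Let $F_1,F_2\in C^1(\R)$ be convex and let $\bx\in\Gamma$. Then the function $f=F_1(\varphi_\bx)+\int F_2(\varphi_{\bx'})\,dP(\bx')$ is neutral, and so is $\eta_s*f$.
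\end{lmm}

\begin{proof}
We have $\varphi_\bx(\infty)=\bar\lambda-\lambda(\bx)$, and the limits of $f$ and $\eta_s*f$ exist by dominated convergence. The difference $\varphi_\bx-\varphi_\bx(\infty)$ is the Coulomb potential of $\chi*(\nu_\bx-\mu)$, which has total mass zero. Bounding $F_1$ and $F_2$ from below by their tangent lines at the limit values, we see that $f-f(\infty)$ lies above the potential of a finite signed measure of total mass zero. The same is then true after convolution with $\eta_s$. Now use \eqref{newton}.
\end{proof}

It is enough to bound the functions $\varphi_\bx$ from below. Indeed, let
\[
I=\sup_{\bx\in\Gamma}\|(\varphi_\bx)_-\|_\infty .
\]

\begin{prop}\label{upper}
There is an absolute constant $C_1\ge1$ such that $K\le C_1(1+I)/\tau$.
\end{prop}

\begin{proof}
Fix $y$. By \eqref{H}, the configurations with no point in $B(y,\frac12)$ have probability at least $\tau$. For them \eqref{B} gives
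\begin{equation}\label{empty}
v(y)\le\varphi_\bx(y)+1 .
\end{equation}
Therefore $\tau(v(y)-1)\le\E(\varphi_\bx(y))_+=\E(\varphi_\bx(y))_-\le I$.

Now let $\bx\in\Gamma$. By \eqref{A} we have $\varphi_\bx(x_i)\le C+I/\tau$ for every $i$. The function $f=\varphi_\bx+I$ is nonnegative and $\Delta f\le C$, so \eqref{mean} gives $\int_{B(x_i,4)}f\le C(1+I)/\tau$. By Lemma \ref{local}, $\varphi_\bx\le M:=C(1+I)/\tau$ on $\bigcup_iB(x_i,1)$. Outside this union $\varphi_\bx$ is subharmonic. By Lemmas \ref{maxp} and \ref{neutral}, $\varphi_\bx\le M$ everywhere.
\end{proof}

\subsection{Estimates of the approximating potentials}

In this subsection $s$ is a parameter such that
\begin{equation}\label{sK}
0<s\le\tfrac14,\qquad K\ge s^{-3}.
\end{equation}
In particular $1\le s^{-2}\le sK$. For $y\in\R^3$ put
\begin{gather*}
n_\bx(y)=\nu_\bx(B(y,s)),\qquad m(y)=\mu(B(y,s)),\\
m'(y)=\mu\big(B(y,s)\setminus B(y,s-s^2)\big),\\
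Q(y)=\E\big[\varphi_\bx(y)^2\big],\qquad H(y)=\E\big[n_\bx(y)\varphi_\bx(y)\big].
\end{gather*}
Thus $Q$ is the variance of the potential, and $H$ is the covariance between the potential and the number of particles in a small ball. The next lemma is the main step. By Lemma \ref{opt}, up to small errors, the configurations which occupy the ball have a lower potential than those which leave it empty. Since $m\le\theta<1$, this forces $H$ to be negative where $Q$ is large.

\begin{lmm}\label{cell}
At every point $y$,
\begin{equation}\label{cella}
H\le m\Big(CsK-\frac{\tau Q}{2K}\Big)+2Km' .
\end{equation}
Moreover, if $\bx\in\Gamma$ and $n_\bx(y)=0$, then at the point $y$
\begin{equation}\label{cellb}
H\le m\Big(\varphi_\bx+CsK+s^{-2}\nu_\bx(B(y,1))\Big)+2Km' .
\end{equation}
\end{lmm}

\begin{proof}
Let $B=B(y,s)$ and $B'=B(y,s-s^2)$. Define
\[
a=\sup\{\varphi_{\bx'}(y)\ :\ \bx'\in\Gamma,\ \nu_{\bx'}(B')\ge1\},
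\]
with $a=-K$ if this set is empty. We claim that
\begin{equation}\label{thr}
a\le\varphi_\bx(y)+CsK+s^{-2}\nu_\bx(B(y,1))\qquad\text{if }\bx\in\Gamma\text{ and }n_\bx(y)=0 .
\end{equation}
This is clear if the set is empty. Otherwise, let $\bx'\in\Gamma$ have a point $p\in B'$. The points of $\bx$ are at distance at least $s^2$ from $p$, and those within distance $\frac12$ of $p$ belong to $B(y,1)$. So \eqref{A} for $\bx'$ and \eqref{B} for $\bx$ give
\[
\varphi_{\bx'}(p)\le v(p)+C\le\varphi_\bx(p)+C+s^{-2}\nu_\bx(B(y,1)).
\]
By \eqref{lip}, replacing $p$ by $y$ in $\varphi_{\bx'}$ and $\varphi_\bx$ costs at most $CsK$. This proves \eqref{thr}.

From now on all functions are evaluated at $y$. Write
\[
n_\bx\varphi_\bx=a\,n_\bx+n_\bx(\varphi_\bx-a)_+-n_\bx(a-\varphi_\bx)_+ .
\]
If $\bx\in\Gamma$ and $\varphi_\bx>a$, then $\bx$ has no point in $B'$. Hence the middle term is at most $2K\nu_\bx(B\setminus B')$, and
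\begin{equation}\label{Ha}
H\le am+2Km'-\E\big[n_\bx(a-\varphi_\bx)_+\big].
\end{equation}
Dropping the last term and using \eqref{thr}, we get \eqref{cellb}.

To prove \eqref{cella} we keep the last term. By \eqref{thr}, \eqref{H} and \eqref{sK},
\[
\E\big[{\bf 1}_{\{n_\bx=0\}}(a-\varphi_\bx)_+\big]\le CsK+s^{-2}\mu(B(y,1))\le CsK ,
\]
and therefore
\[
\E\big[n_\bx(a-\varphi_\bx)_+\big]\ge\E(a-\varphi_\bx)_+-CsK .
\]
Consider the random variable $h=\theta+\tau\big({\bf 1}_{\{\varphi_\bx<0\}}-P(\varphi_\bx<0)\big)$. It has mean $\theta$, and it takes values in $[0,1]$ because $\theta\ge\frac12$. Since $\E\varphi_\bx=0$ and $|\varphi_\bx|\le K$,
\[
\E(a-\varphi_\bx)_+\ge\E\big[(a-\varphi_\bx)h\big]=\theta a+\frac\tau2\,\E|\varphi_\bx|\ge\theta a+\frac{\tau Q}{2K}.
\]
Finally, $\E[n_\bx(a-\varphi_\bx)_+]$ is nonnegative and $0\le m/\theta\le1$, so
\[
\E\big[n_\bx(a-\varphi_\bx)_+\big]\ge\frac m\theta\Big(\theta a+\frac{\tau Q}{2K}-CsK\Big).
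\]
When this is inserted in \eqref{Ha} the terms containing $a$ cancel, and \eqref{cella} follows.
\end{proof}

We now average with the weight of Subsection \ref{weights}, centred at an arbitrary point $z$. Let $\omega=|B(0,s)|=\frac{4\pi}3s^3$. The shell in the definition of $m'$ has volume at most $3s\omega$, so \eqref{comm} gives
\begin{equation}\label{avg}
e^{-s}\le\frac{\av{n_\bx}}{\omega\av{\nu_\bx}}\le e^s,\qquad e^{-s}\le\frac{\av m}{\omega\av\mu}\le e^s,\qquad\av{m'}\le Cs\omega\av\mu .
\end{equation}
Also, $\int_{B(x_j,1)}m\le\omega\,\mu(B(x_j,2))\le C\omega$. Hence, by \eqref{slow},
\begin{equation}\label{avg2}
\big\langle m\,\nu_\bx(B(\cdot,1))\big\rangle=\sum_j\int_{B(x_j,1)}m\,\eta\le C\omega\av{\nu_\bx}.
\end{equation}
Note that $\av\mu>0$. We set $D_\bx=\av{|\nabla\varphi_\bx|^2}$.

\begin{lmm}\label{lapQ}
We have $\displaystyle\av{\Delta Q}\ge2\,\E D_\bx-\frac{8\pi}\omega\av H-CsK\av\mu$.
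\end{lmm}

\begin{proof}
By the two identities in \eqref{basic},
\[
\Delta Q=2\,\E|\nabla\varphi_\bx|^2-8\pi\,\E\big[\varphi_\bx\,(\chi*\nu_\bx)\big].
\]
By \eqref{mean}, $\chi*\varphi_\bx\le\varphi_\bx+C$. Using also \eqref{slow} and $1\le sK$, we get
\[
\av{\varphi_\bx\,(\chi*\nu_\bx)}=\sum_j\int\eta\,\varphi_\bx\,\chi(\cdot-x_j)\le\sum_j\eta(x_j)\big(\varphi_\bx(x_j)+CsK\big).
\]
On the other hand, by \eqref{slow} and \eqref{lip},
\[
\frac1\omega\av{n_\bx\varphi_\bx}=\sum_j\frac1\omega\int_{B(x_j,s)}\eta\,\varphi_\bx\ge\sum_j\eta(x_j)\big(\varphi_\bx(x_j)-CsK\big).
\]
Subtract the two inequalities and integrate with respect to $P$.
\end{proof}

The first application of the maximum principle shows that, on average, $Q$ is much smaller than the trivial bound $K^2$.

\begin{prop}\label{variance}
There is an absolute constant $C_2\ge1$ such that, if $K\ge C_2s^{-5}$, then $\eta_s*Q\le C_2\,sK^2/\tau$ on $\R^3$.
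\end{prop}

\begin{proof}
By Lemma \ref{lapQ}, \eqref{cella} and \eqref{avg},
\[
\av{\Delta Q}\ge2\,\E D_\bx+\frac{4\pi\tau}{\omega K}\av{mQ}-CsK\av\mu .
\]
Let $W=\E\av{(\varphi_\bx-\av{\varphi_\bx})^2}$. Then $\av Q=\E[\av{\varphi_\bx}^2]+W$, and $W\le Cs^{-2}\,\E D_\bx$ by \eqref{poinc}. Since $\varphi_\bx^2\ge\frac12\av{\varphi_\bx}^2-(\varphi_\bx-\av{\varphi_\bx})^2$ and $0\le m\le1$,
\[
\av{mQ}\ge\tfrac12\av m\big(\av Q-W\big)-W\ge\tfrac12\av m\av Q-Cs^{-2}\,\E D_\bx .
\]
Using \eqref{avg} again, we arrive at
\[
\Delta(\eta_s*Q)(z)=\av{\Delta Q}\ge\Big(2-\frac{C}{s^5K}\Big)\E D_\bx+\Big(\frac{\tau\av Q}{K}-CsK\Big)\av\mu .
\]
If $C_2$ is large, the right-hand side is positive at every $z$ where $\av Q=\eta_s*Q(z)>C_2sK^2/\tau$. Lemmas \ref{maxp} and \ref{neutral} conclude the proof.
\end{proof}

The second application passes from the variance to each single configuration.

\begin{prop}\label{lower}
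There is an absolute constant $C_3\ge1$ with the following property. If
\[
\kappa\ge\frac8\tau,\qquad s=\frac{\tau}{C_3\kappa^2},\qquad K\ge C_3\kappa^3s^{-5},
\]
then $I\le4K/\kappa+Cs^{-2}$.
\end{prop}

\begin{proof}
We take $C_3\ge C_2$, so that \eqref{sK} holds and Proposition \ref{variance} applies. Fix $\bx\in\Gamma$ and consider
\[
\Psi=\eta_s*\Big(-\varphi_\bx+\frac{\varphi_\bx^2}{\kappa K}+\frac{\kappa Q}K\Big),
\]
which is neutral by Lemma \ref{neutral}. By \eqref{basic},
\[
\Delta\Psi(z)=\frac{2D_\bx}{\kappa K}+4\pi\Big\langle\Big(1-\frac{2\varphi_\bx}{\kappa K}\Big)\,\chi*(\nu_\bx-\mu)\Big\rangle+\frac\kappa K\av{\Delta Q}.
\]
We use $|\varphi_\bx|\le K$, \eqref{comm}, \eqref{avg} and Lemma \ref{lapQ} to obtain
\begin{equation}\label{lapPsi}
\frac{\Delta\Psi(z)}{4\pi}\ge\frac{D_\bx}{2\pi\kappa K}+\frac{\av T}\omega-\Big(\frac2\kappa+C\kappa s\Big)\av{\nu_\bx+\mu},
\end{equation}
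where $T=n_\bx-m-2\kappa H/K$.

Let $G=\{y:\varphi_\bx(y)>-K/\kappa\}$. We claim that
\begin{equation}\label{T}
T\ge\frac\tau2(n_\bx+m)-2\cdot{\bf 1}_G-S,\qquad S=C\kappa\big(sm+m'+sm\,\nu_\bx(B(\cdot,1))\big).
\end{equation}
Indeed, \eqref{cella} gives $T\ge n_\bx-m-S$ everywhere. There are three cases.
\begin{enumerate}
\item If $n_\bx(y)\ge1$, then $m\le\theta n_\bx$, and so $n_\bx-m\ge\frac\tau2(n_\bx+m)$.
\item If $n_\bx(y)=0$ and $y\in G$, then $n_\bx-m\ge\frac\tau2m-2$, because $m\le1$.
\item If $n_\bx(y)=0$ and $y\notin G$, we use \eqref{cellb} and $s^{-2}\le sK$. They give $-2\kappa H/K\ge2m-S$, and hence $T\ge m-S$.
\end{enumerate}
This proves \eqref{T}. By \eqref{avg} and \eqref{avg2} we have $\av S\le C\kappa s\,\omega\av{\nu_\bx+\mu}$. Thus \eqref{lapPsi} becomes
\begin{equation}\label{lapPsi2}
\frac{\Delta\Psi(z)}{4\pi}\ge\frac{D_\bx}{2\pi\kappa K}-Cs^{-3}\av{{\bf 1}_G}+\Big(\frac\tau2-\frac2\kappa-C\kappa s\Big)\av{\nu_\bx+\mu}.
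\end{equation}
The last term is positive if $C_3$ is large, since $2/\kappa\le\tau/4$ and $\kappa s\le\tau/C_3$.

Suppose now that $\Psi(z)>4K/\kappa$. We have $\av{\varphi_\bx^2}/(\kappa K)\le K/\kappa$. By Proposition \ref{variance} we also have $\kappa\av Q/K\le C_2\kappa sK/\tau\le K/\kappa$. Hence $\av{\varphi_\bx}<-2K/\kappa$, so that $\varphi_\bx-\av{\varphi_\bx}>K/\kappa$ on $G$. By \eqref{poinc},
\[
\av{{\bf 1}_G}\le\frac{C\kappa^2}{s^2K^2}\,D_\bx .
\]
Since $K\ge C_3\kappa^3s^{-5}$, for large $C_3$ the first two terms on the right of \eqref{lapPsi2} have a nonnegative sum. So $\Delta\Psi(z)>0$.

By Lemma \ref{maxp}, $\Psi\le4K/\kappa$ everywhere. Finally, \eqref{mean} gives
\[
-\varphi_\bx\le-\eta_s*\varphi_\bx+Cs^{-2}\le\Psi+Cs^{-2}.\qedhere
\]
\end{proof}

\begin{prop}\label{uniform}
We have $K\le C\tau^{-18}$. Moreover, for every $\bx\in\Gamma$ and every $i$,
\begin{equation}\label{cons}
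\|k*\nu_\bx-V\|_\infty\le2K,\qquad|v(x_i)|\le CK,\qquad\sum_{j\ne i}(g_\delta-k)(x_i-x_j)\le CK .
\end{equation}
\end{prop}

\begin{proof}
Choose $\kappa=8C_1/\tau$ and $s=\tau/(C_3\kappa^2)$, so that $s$ is an absolute multiple of $\tau^3$. If $K<C_3\kappa^3s^{-5}$, then $K\le C\tau^{-18}$. Otherwise Propositions \ref{upper} and \ref{lower} give
\[
K\le\frac{C_1}\tau\Big(1+\frac{4K}\kappa+Cs^{-2}\Big)\le\frac K2+C\tau^{-7},
\]
and the bound follows because $K$ is finite.

The first inequality in \eqref{cons} holds since $k*\nu_\bx-V=\varphi_\bx-\varphi_\bx(\infty)$. By \eqref{empty} we have $v\le K+1$ everywhere. The other two inequalities then follow from \eqref{A}, because $g_\delta\ge k$.
\end{proof}

\subsection{Conclusion and remarks}\label{concl}

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds with $\Lambda=C(1-\theta)^{-18}$. Let $N\ge2$ and let $\rho$ satisfy \eqref{H}. Then the duality \eqref{dual} holds, and there is a bounded conjugate Kantorovich potential. Every such potential $u$ satisfies
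\begin{gather}
\Big\|u-V_r+\frac12\int V_r\,d\rho\Big\|_\infty\le\frac\Lambda r,\label{m1}\\
\Lip(u-V_r)\le\frac{\Lambda^2}{r^2},\qquad D^2(u-V_r)\le\frac{\Lambda^3}{r^3}\,\mathrm{Id}\quad\text{as distributions}.\label{m2}
\end{gather}
For every minimizer $P$ of \eqref{primal} and every $\bx\in\spt P$,
\begin{equation}\label{m3}
\min_{i\ne j}|x_i-x_j|\ge\frac r\Lambda,\qquad\Big\|\sum_{j=1}^Nk_r(\cdot-x_j)-V_r\Big\|_\infty\le\frac\Lambda r .
\end{equation}
\end{thm}

\begin{proof}
By scaling we may assume that $r=1$. By Proposition \ref{uniform} there is $L=C\tau^{-18}\ge k(0)$ such that, whenever \eqref{setting} holds,
\begin{equation}\label{sep}
K\le L,\qquad g_\delta(x_i-x_j)\le L\quad\text{for }\bx\in\Gamma,\ i\ne j .
\end{equation}
In the end $\Lambda$ will be a large absolute multiple of $L$.

\emph{Existence.} Take $\delta=1/(2L)$, and let $u$ and $P$ be given by Lemma \ref{trunc}. By \eqref{sep} the truncation is not active on $\Gamma$, that is, $c=c_\delta$ there. Thus $\int c\,dP=N\int u\,d\rho$, while $\sum_iu(x_i)\le c_\delta\le c$ everywhere. Hence $P$ and $u$ are optimal for $c$, and \eqref{dual} holds. The infimum in \eqref{conj} for $c_\delta$ is approached by configurations in $\Gamma$. Since $c=c_\delta$ on $\Gamma$ and $c\ge c_\delta$ elsewhere, $u$ is conjugate for $c$ as well.

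From now on let $u$ be any bounded conjugate Kantorovich potential, and let $P$ be any minimizer. By \eqref{conj} $u$ is upper semicontinuous, hence Borel, and \eqref{setting} holds with $\delta=0$.

\emph{Proof of \eqref{m3}.} Both inequalities hold on $\Gamma$, by \eqref{sep} and \eqref{cons}. They define a closed set of full $P$-measure, which therefore contains $\spt P$.

\emph{Proof of \eqref{m1}.} By \eqref{conj}, every point of $\R^3$ is the first coordinate of some $\bx\in\Gamma$. Hence $\|v\|_\infty\le CK$ by \eqref{cons}, and it remains to compute $\bar\lambda$. For $\bx\in\Gamma$, \eqref{cons} gives
\[
\Big|\sum_{j\ne i}\frac1{|x_i-x_j|}-V(x_i)\Big|\le CK .
\]
Summing over $i$ and integrating, we get $|2\Co(\rho)-N\int V\,d\rho|\le CNK$. On the other hand, $\Co(\rho)=N\int u\,d\rho=N\int(V-\bar\lambda+v)\,d\rho$. It follows that $|\bar\lambda-\frac12\int V\,d\rho|\le CK$.

\emph{Proof of \eqref{m2}.} Fix $y\in\R^3$ and $\varepsilon\in(0,1]$. Choose $\bx$ with $x_1=y$ and $c(\bx)\le\sum_iu(x_i)+\varepsilon$, so that $\bx\in\Gamma$. Put $F=\sum_{j\ge2}|\cdot-x_j|^{-1}-V$. Admissibility of $u$ gives
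\[
v(y')-v(y)\le F(y')-F(y)+\varepsilon\qquad\text{for all }y'.
\]
Up to an additive constant,
\[
F=\varphi_\bx-k(\cdot-y)+\sum_{j\ge2}(g_0-k)(\cdot-x_j).
\]
Let $y'\in B(y,1/(2L))$. Only the indices with $|x_j-y|<1$ contribute to the last sum near $y'$. By \eqref{lip} there are at most $CK$ of them, and by \eqref{cons} the sum of $1/|x_j-y|$ over them is at most $CK$. Moreover $|y'-x_j|\ge\frac12|y-x_j|\ge1/(2L)$. Together with \eqref{lip}, this gives $|\nabla F|\le CL^2$ and $|D^2F|\le CL^3$ in $B(y,1/(2L))$. Letting $\varepsilon\to0$, we obtain for $|e|<1/(2L)$
\[
v(y+e)-v(y)\le CL^2|e|,\qquad v(y+e)+v(y-e)-2v(y)\le CL^3|e|^2 .
\]
Since $y$ is arbitrary, \eqref{m2} follows.
\end{proof}

Assumption \eqref{H} gives $\mu(B(y,t))\le\min\{N,C(t/r)^3\}$ for $t\ge r$, and hence $0\le V_r\le CN^{2/3}/r$. So \eqref{m1} contains the bound
\[
\|u\|_\infty\le\frac{CN^{2/3}+\Lambda}r .
\]
For bounded densities the smearing can be removed.

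\begin{corol}\label{bounded}
Let $\rho\in L^\infty(\R^3)$ and put $\bar\rho=N\|\rho\|_\infty$. Every bounded conjugate Kantorovich potential $u$ satisfies
\[
\Big\|u-Nv_\rho+\frac N2\int v_\rho\,d\rho\Big\|_\infty\le C\bar\rho^{\,1/3},\qquad\Lip(u-Nv_\rho)\le C\bar\rho^{\,2/3}.
\]
On the support of every optimal plan, $\min_{i\ne j}|x_i-x_j|\ge\bar\rho^{\,-1/3}/C$.
\end{corol}

\begin{proof}
Assumption \eqref{H} holds with $\theta=\frac12$ and $\frac{4\pi}3r^3\bar\rho=\frac12$. The function $|\cdot|^{-1}-k_r$ has $L^1$ norm at most $Cr^2$, and its gradient has $L^1$ norm at most $Cr$. Thus $|Nv_\rho-V_r|\le C\bar\rho r^2$ and $|\nabla(Nv_\rho-V_r)|\le C\bar\rho r$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rmk}\label{sharp}
The first and the last estimate of Corollary \ref{bounded} have the optimal order, and hence so do both estimates in \eqref{summary}. Let $\rho$ be uniform on the unit cube and let $N=q^3$, so that $\bar\rho^{\,1/3}=q$. Among any $N$ points of the cube there are two at distance at most $C/q$.

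Next, divide the cube into $N$ equal cubes, place an independent uniform point in each, and permute the labels at random. This gives a plan in $\Pi(\rho)$ with cost $\frac12(N^2-Nq)\int v_\rho\,d\rho$. Therefore
\[
\int\Big(u-Nv_\rho+\frac N2\int v_\rho\,d\rho\Big)d\rho=\frac{\Co(\rho)}N-\frac N2\int v_\rho\,d\rho\le-\frac q2\int v_\rho\,d\rho .
\]
\end{rmk}

We also obtain a Lipschitz estimate for the indirect energy per particle which is uniform in $N$. The Lipschitz constant obtained in \cite{BCD} for $\Co$ itself is of order $N^7/\beta$.

\begin{corol}
Let $\mathcal E(\rho)=\Co(\rho)-\frac{N^2}2\int k_r*\rho\,d\rho$. If $\rho_0$ and $\rho_1$ satisfy \eqref{H}, then
\[
\frac1N\,|\mathcal E(\rho_1)-\mathcal E(\rho_0)|\le\frac\Lambda r\,|\rho_1-\rho_0|(\R^3).
\]
\end{corol}

\begin{proof}
The measures $\rho_t=(1-t)\rho_0+t\rho_1$ satisfy \eqref{H}. Let $u_t$ be a bounded conjugate Kantorovich potential for $\rho_t$. Since $\Co(\rho_{t'})\ge N\int u_t\,d\rho_{t'}$, with equality for $t'=t$,
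\[
\mathcal E(\rho_{t'})-\mathcal E(\rho_t)\ge N(t'-t)\int(u_t-Nk_r*\rho_t)\,d(\rho_1-\rho_0)-O(|t'-t|^2).
\]
Constants integrate to zero against $\rho_1-\rho_0$, so \eqref{m1} bounds the integral. Sum over a partition of $[0,1]$, let its mesh tend to zero, and then exchange $\rho_0$ and $\rho_1$.
\end{proof}

\begin{rmk}
Some restriction such as $\theta<1$ is needed, since an atom of mass $1/N$ can make the cost infinite \cite{Bin}. We have not tried to optimize the exponent $18$, and we do not know whether the separation constant must depend on $\theta$. The absolute constants produced by the proof are large, so for small $N$ the explicit bounds of \cite{BCD,CDS} remain better. Finally, those papers cover general repulsive costs, whereas our argument uses the fact that the Coulomb kernel is the fundamental solution of the Laplacian.
\end{rmk}

\end{document}
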